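\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\II}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Recovering a bundle from its maximal line subbundles]
{Maximal line subbundles, symmetric powers of a curve and the
reconstruction of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H60; Secondary 14H40}

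\begin{document}

\begin{abstract}
We show that a vector bundle of any rank on a non-hyperelliptic curve of
genus $g$ is determined by the locus of its invertible subsheaves of a given
degree, as soon as this subscheme of the Jacobian has the expected
codimension $c$ and $2\le c\le g$. We also prove the infinitesimal version of
this statement. In particular, a very stable bundle of rank $n$ with finitely
many maximal line subbundles is determined by the $n^g$ isomorphism classes
of these subbundles. This was known for a general bundle of rank two.
\end{abstract}

\maketitle

The line subbundles of maximal degree in a vector bundle $E$ on a curve $C$
of genus $g\ge 2$ are the higher rank analogues of the minimal sections of a
ruled surface. For a general bundle of rank $n$ and suitable degree there are
exactly $n^g$ of them. This count and its generalizations can be found in
\cite{Gh} (rank two); \cite{OT}, \cite{Ox} (arbitrary rank); \cite{Ho},
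\cite{LNe} (subbundles of higher rank). The problem of recovering $E$ from
the isomorphism classes of its maximal line subbundles goes back to the work
of Lange and Narasimhan \cite{LN}. Choe, Choy and Park \cite{CCP} solved it
for a general bundle of rank two, using secant varieties in spaces of
extensions. We are not aware of a solution in higher rank.

In this paper we solve the problem in every rank for all non-hyperelliptic
curves, and we replace generality by a condition on a dimension. Consider the
scheme of line bundles of a fixed degree admitting a non-zero map to $E$, and
assume that it has the expected codimension $c$ in the Jacobian, where
$2\le c\le g$. We prove that this scheme determines $E$ (Theorem
\ref{mainthm}), and that it also detects first order deformations of $E$
(Theorem \ref{infthm}). For a very stable bundle the underlying set is
enough (Corollary \ref{vscor}). The theorem also applies to \emph{every}
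bundle of rank $n<g$ with the largest possible Segre invariant (Corollary
\ref{topcor}). For $c=2$ the curve is allowed to be hyperelliptic, so genus
two is covered as well. We do not treat hyperelliptic curves with $c>2$.
The case $c=1$ is a different problem, that of the injectivity of the theta
map (see \cite{BV}, \cite{HH}).

The proof rests on an identity expressing the ideal of our scheme as the
Fourier--Mukai transform of a vector bundle on a symmetric power of $C$. For
$n=1$ this is essentially the duality between the subvarieties $W_d$ and
$W_{g-1-d}$ of the Jacobian studied by Pareschi and Popa \cite{PP}. The idea
of proving Torelli type theorems by means of the Fourier--Mukai transform
appears in \cite{BP}, and a reconstruction theorem for a different bundle on
the symmetric power is proved in \cite{BN}. We work over $\C$, and $C$ is
always smooth, projective and connected.

\section{The scheme of invertible subsheaves}

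In this section $C$ is any curve of genus $g\ge 2$. We introduce the scheme
$W(E)$ and find the Fourier--Mukai transform of its ideal.

\subsection{Definition}

Let $J=\Pic^0(C)$, let $\hat J$ be the dual abelian variety and $\PP$ the
normalized Poincar\'e bundle on $\hat J\times J$. For $\alpha\in\hat J$ we
denote by $\PP_\alpha$ the corresponding line bundle on $J$. A choice of a
base point on $C$ gives an Abel--Jacobi embedding $i:C\to\hat J$ such that
$\PP_C=(i\times\mathrm{id})^*\PP$ is a universal line bundle on $C\times J$.

Let $E$ be a vector bundle of rank $n\ge 1$ on $C$ with
$$\chi(E)=-m,\qquad 0\le m\le g-1.$$
The derived direct image of $p_C^*E\otimes\PP_C$ on $J$ is represented by a
complex of vector bundles
$$K^\bullet=[K^0\stackrel{\partial}{\longrightarrow}K^1],\qquad
\rk K^0=k,\quad \rk K^1=k+m.$$
We define $W(E)\subset J$ by the vanishing of the $k\times k$ minors of
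$\partial$. Its ideal $\II_E$ is a Fitting ideal of the cokernel of
$\partial$, so it does not depend on the choice of $K^\bullet$. As a set,
$$W(E)=\{\xi\in J : H^0(C,E\otimes\xi)\neq 0\}.$$
Every component of $W(E)$ has codimension at most $m+1$. We say that $E$ is
\emph{regular} if $m\ge 1$ and $\dim W(E)\le g-1-m$.

We will also need the line bundle
$$\LL_E=\det K^1\otimes(\det K^0)^{-1}.$$
It is algebraically equivalent to $\OO_J(n\Theta)$, where $\Theta$ is a theta
divisor. Indeed, this is standard for $n=1$, and the determinant of
cohomology is multiplicative in exact sequences. In particular, $\LL_E$ is
ample.

\subsection{Identity}

Let $\Phi:D^b(\hat J)\to D^b(J)$ be the functor with kernel $\PP$. We use the
following results of Mukai \cite{Mu1}. The functor $\Phi$ is an equivalence,
and its inverse has kernel $\PP^{-1}[g]$. If $t_\alpha$ is the translation by
$\alpha\in\hat J$, then
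$\Phi(t_{\alpha*}X)\simeq\Phi(X)\otimes\PP_\alpha$. Since $\LL_E$ is ample,
we have
$$\Phi^{-1}(\LL_E)\simeq\VV_E[g],$$
where $\VV_E$ is the vector bundle of rank $n^g$ on $\hat J$ with fiber
$H^0(J,\LL_E\otimes\PP_{-\alpha})$ at $\alpha$.

Let $\sigma:C^m\to C^{(m)}$ be the quotient by the symmetric group $S_m$, and
let $a:C^{(m)}\to\hat J$ be the map $x_1+\ldots+x_m\mapsto\sum_j i(x_j)$.
We denote its image by $A_m$. The group $S_m$ acts on $E^{\boxtimes m}$ by
permuting the factors. Set
$$E^{(m)}=(\sigma_*E^{\boxtimes m})^{S_m},\qquad X_E=Ra_*E^{(m)}.$$
Since $\sigma$ is finite and flat, $E^{(m)}$ is a vector bundle. The natural
map $\sigma^*E^{(m)}\to E^{\boxtimes m}$ is an isomorphism away from the
diagonals, so the rank of $E^{(m)}$ is $n^m$.

\begin{prop}\label{idprop}
There is a natural morphism
$$\delta_E:\Phi(X_E)[m]\to\II_E\otimes\LL_E$$
which is surjective on the cohomology sheaves of degree zero. If
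$\dim W(E)\le g-1-m$ (in particular, if $W(E)$ is empty), then $\delta_E$ is
an isomorphism.
\end{prop}

\begin{proof}
The pull-back of $\PP$ to $C^m\times J$ under $a\sigma\times\mathrm{id}$ is
the tensor product of the $m$ pull-backs of $\PP_C$. Hence the K\"unneth
formula gives
$$\Phi(Ra_*\sigma_*E^{\boxtimes m})\simeq(K^\bullet)^{\otimes m}.$$
This isomorphism commutes with $S_m$, which acts on the right-hand side with
the usual Koszul signs. Taking invariants, we see that $\Phi(X_E)$ is
represented by the complex
\begin{equation}\label{ENcomplex}
\Sym^mK^0\to\Sym^{m-1}K^0\otimes K^1\to\ldots\to
K^0\otimes\Lambda^{m-1}K^1\to\Lambda^mK^1
\end{equation}
placed in degrees $0,\ldots,m$, with the Koszul differential induced by
$\partial$.

The exterior product with $\Lambda^k\partial$ defines a map
$\Lambda^mK^1\to\LL_E$. It vanishes on the image of the last differential,
and its image is $\II_E\otimes\LL_E$. This defines $\delta_E$. The
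identifications
$$\Lambda^{m-j}K^1\simeq\Lambda^{k+j}(K^1)^\vee\otimes\det K^1$$
show that (\ref{ENcomplex}), augmented by $\LL_E$, is the Eagon--Northcott
complex of $\partial^\vee$ tensored with $\det K^1$. By the theorem of Eagon
and Northcott (see \cite{Ei}, Thm.\ A2.10), on a smooth variety this complex
resolves the quotient by the ideal of maximal minors, provided that their
zero locus has codimension at least $m+1$.
\end{proof}

In particular, for a regular bundle $\OO_{W(E)}$ has a locally free
resolution of length $m+1$, so $W(E)$ is Cohen--Macaulay. The first part of
the next statement is well known (cf.\ \cite{MS}).

\begin{cor}\label{stabcor}
{\rm (i)} If $\chi(E)=-m$ with $0\le m\le g-1$, then $W(E)\neq\emptyset$.

\noindent
{\rm (ii)} A regular bundle is stable.
\end{cor}

\begin{proof}
(i) Otherwise Proposition \ref{idprop} gives $X_E[m]\simeq\VV_E[g]$. This is
impossible, since $X_E$ is supported on $A_m\neq\hat J$.

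(ii) Let $F\subset E$ be a subbundle with $0<\rk F<n$. Suppose that
$\chi(F)\ge 1-m$. Then $F$ has a subsheaf $F_1$ of the same rank with
$\chi(F_1)=1-m$. By (i), the subset $W(F_1)\subset W(E)$ is non-empty. It has
codimension at most $m$, which contradicts the regularity of $E$. Therefore,
$$\frac{\chi(F)}{\rk F}\le-\frac{m}{\rk F}<-\frac mn=\frac{\chi(E)}{\rk E}.
\qedhere$$
\end{proof}

\section{Reconstruction}

In this section we assume that $1\le m\le g-1$. We first pass from $W(E)$ to
$E^{(m)}$, and then from $E^{(m)}$ to $E$.

\subsection{Two lemmas}

The first lemma will allow us to restrict morphisms in the derived category
to open subsets without losing them.

\begin{lem}\label{openlem}
Let $b:C^{(m)}\to\hat J$ be a morphism, $F$ a vector bundle on $C^{(m)}$ and
$\VV$ a vector bundle on $\hat J$. Then a non-zero morphism
$Rb_*F\to\VV[g-m]$ has non-zero restriction to every open subset
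$U\subset\hat J$ meeting the image of $b$.
\end{lem}

\begin{proof}
We have $b^!\VV\simeq b^*\VV\otimes\omega_{C^{(m)}}[m-g]$. Thus, Grothendieck
duality gives isomorphisms
$$\Hom_U(Rb_*F,\VV[g-m])\simeq
H^0\bigl(b^{-1}(U),F^\vee\otimes b^*\VV\otimes\omega_{C^{(m)}}\bigr),$$
compatible with shrinking $U$. A non-zero section of a vector bundle on
$C^{(m)}$ cannot vanish on a non-empty open subset.
\end{proof}

Let $\Delta=\sum_{j<l}\Delta_{jl}$ be the sum of the diagonal divisors in
$C^m$.

\begin{lem}\label{polelem}
Let $H$ be a semistable bundle of degree $0$ on $C$, and let $G$ be an
$S_m$-equivariant vector bundle on $C^m$ admitting a filtration with all
quotients isomorphic to $H^{\boxtimes m}$. Then every invariant section of
$G$ over $C^m\setminus\Delta$ extends to $C^m$.
\end{lem}

\begin{proof}
We can assume that $m\ge 2$. An invariant section $\phi$ has the same order
of pole $r$ along all the divisors $\Delta_{jl}$. Suppose that $r>0$. Then
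$\phi$ is a global section of $G(r\Delta)$ which does not vanish identically
on $\Delta_{12}$. Hence, for general points $p_3,\ldots,p_m$, it has non-zero
restriction to the curve
$$\Gamma=\{(x,x,p_3,\ldots,p_m) : x\in C\}.$$
We have
$$\OO(\Delta)|_\Gamma\simeq\omega_C^{-1}(2p_3+\ldots+2p_m),$$
and this line bundle has degree $2(m-g-1)<0$. On the other hand, $G|_\Gamma$
is an iterated extension of copies of $H\otimes H$. A tensor product of
semistable bundles is semistable, as follows from \cite{NS}, so $G|_\Gamma$
is semistable of degree $0$. Thus, $G(r\Delta)|_\Gamma$ is semistable of
negative degree and has no non-zero sections, a contradiction.
\end{proof}

Let $Z\subset C^{(m)}$ be the locus of divisors $D$ with $h^0(D)\ge 2$, and
set $U_0=\hat J\setminus a(Z)$. Then $a^{-1}(U_0)=C^{(m)}\setminus Z$, and
$a$ is a closed embedding of this variety into $U_0$. We will impose the
following condition:
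\begin{equation}\label{cond}
\text{either $m=1$, or $C$ is not hyperelliptic.}
\end{equation}
Its only role is to ensure that $Z$ has codimension at least $2$ in
$C^{(m)}$. For $m=1$ the locus $Z$ is empty. For a non-hyperelliptic curve,
the theorems of Clifford and Martens (see \cite{ACGH}, III.1 and IV.5) give
$\dim W^r_m\le m-2r-1$ whenever $r\ge 1$ and $W^r_m\neq\emptyset$, so
$\dim Z\le m-2$.

\subsection{Main theorem}

We prove somewhat more than injectivity: an inclusion between the two schemes
is sufficient, and only one of the bundles has to be regular.

\begin{thm}\label{mainthm}
Let $E$ and $E'$ be vector bundles of the same rank with
$\chi(E)=\chi(E')=-m$, where $1\le m\le g-1$, and assume that
{\rm (\ref{cond})} holds. Suppose that $E$ is regular, $E'$ is semistable,
and
$$W(E)\subset W(E')\neq J,$$
where the inclusion is one of subschemes. Then $E'\simeq E$.

In particular, if $E$ is regular and $W(E')=W(E)$ as subschemes of $J$, then
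$E'\simeq E$ without any assumption of semistability.
\end{thm}

\begin{proof}
Since $\LL_E$ and $\LL_{E'}$ are algebraically equivalent, we have
$\LL_E\simeq\LL_{E'}\otimes\PP_\alpha$ for some $\alpha\in\hat J$. Tensoring
$\delta_{E'}$ with $\PP_\alpha$ and using the inclusion
$\II_{E'}\subset\II_E$, we obtain morphisms
$$\Phi(t_{\alpha*}X_{E'})[m]\to\II_E\otimes\LL_E\to\LL_E.$$
Their composition is non-zero: on the cohomology sheaves of degree zero its
image is $\II_{E'}\otimes\LL_E$, and $\II_{E'}\neq 0$. By Proposition
\ref{idprop}, the middle term is isomorphic to $\Phi(X_E)[m]$. Applying
$\Phi^{-1}[-m]$, we get morphisms
$$t_{\alpha*}X_{E'}\stackrel{f}{\longrightarrow}X_E
\longrightarrow\VV_E[g-m]$$
with non-zero composition. By Lemma \ref{openlem} applied to
$b=t_\alpha\circ a$, the morphism $f$ has non-zero restriction to every open
set meeting $A_m+\alpha$.

Since $X_E$ vanishes on $\hat J\setminus A_m$, it follows that
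$A_m+\alpha\subset A_m$. Adding $A_{g-1-m}$ to both sides, we see that the
translation by $\alpha$ preserves the theta divisor $A_{g-1}\subset\hat J$.
This divisor defines a principal polarization, so $\alpha=0$.

Now we restrict $f$ to $U_0$. This gives a non-zero homomorphism
$E'^{(m)}\to E^{(m)}$ on $C^{(m)}\setminus Z$, which extends to $C^{(m)}$
because $Z$ has codimension at least $2$. Its pull-back to
$C^m\setminus\Delta$ is a non-zero invariant section of $H^{\boxtimes m}$,
where $H=E'^\vee\otimes E$. By Corollary \ref{stabcor}(ii), the bundle $E$ is
stable, so $H$ is semistable of degree $0$. Therefore, Lemma \ref{polelem}
shows that
$$\Hom(E',E)^{\otimes m}=H^0(C^m,H^{\boxtimes m})\neq 0.$$
A non-zero map from a semistable bundle to a stable bundle of the same rank
and degree is an isomorphism.

Finally, if $W(E')=W(E)$, then $E'$ is regular, hence stable, and the above
argument applies.
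\end{proof}

\subsection{Infinitesimal version}

By Corollary \ref{stabcor}(ii), regular bundles of rank $n$ with $\chi=-m$
form an open subset $\mathcal M^{\mathrm{reg}}$ of the moduli space of stable
bundles. The constructions of the first section apply to a family of regular
bundles over a base $S$. The augmented complex (\ref{ENcomplex}) then consists
of vector bundles on $J\times S$ and is a resolution on every fiber. Hence it
is a resolution, and its cokernel is flat over $S$. Thus, Proposition
\ref{idprop} holds in families, and $E\mapsto W(E)$ is a morphism
$$w:\mathcal M^{\mathrm{reg}}\to\operatorname{Hilb}(J).$$

\begin{thm}\label{infthm}
If {\rm (\ref{cond})} holds, then $w$ is injective on points and on tangent
spaces.
\end{thm}

\begin{proof}
In view of Theorem \ref{mainthm}, only the tangent spaces have to be
considered. Let $S=\operatorname{Spec}\C[\epsilon]/(\epsilon^2)$, let $\EE$
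be the deformation of $E$ over $S$ with class
$v\in H^1(C,E^\vee\otimes E)$, and let $E_S$ be the trivial deformation.
Assume that $W(\EE)=W(E)\times S$.

We can write $\LL_\EE\simeq\LL_{E_S}\otimes\PP_\alpha$, where
$\alpha\in\hat J(S)$ is a tangent vector at the origin. The Fourier--Mukai
transform relative to $S$ is still an equivalence (see \cite{Mu2}), so
Proposition \ref{idprop} gives
$$X_\EE\simeq t_{\alpha*}X_{E_S}.$$
Over $U_0\times S$ the two sides are vector bundles on the closed subscheme
$(A_m\cap U_0)\times S$ and on its translate by $\alpha$, respectively. Hence
these subschemes coincide, i.e., the constant vector field $\alpha$ is
tangent to $A_m\cap U_0$. The conormal space to $A_m$ at $a(D)\in U_0$ is
$H^0(C,\omega_C(-D))$. Since $m\le g-1$, these subspaces span
$H^0(C,\omega_C)$. Therefore, $\alpha=0$.

As in the proof of Theorem \ref{mainthm}, we obtain an $S_m$-equivariant
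isomorphism
$$\phi:E_S^{\boxtimes m}\to\EE^{\boxtimes m}$$
over $(C^m\setminus\Delta)\times S$, where the exterior products are taken
relative to $S$. Considered as a bundle on $C^m$, the sheaf of homomorphisms
from $E_S^{\boxtimes m}$ to $\EE^{\boxtimes m}$ is an extension of
$(E^\vee\otimes E)^{\boxtimes m}$ by itself. By Lemma \ref{polelem}, $\phi$
extends to $C^m\times S$. Its reduction modulo $\epsilon$ is a non-zero
endomorphism of $E^{\boxtimes m}$, hence a non-zero scalar. Thus,
$\EE^{\boxtimes m}$ is a trivial deformation of $E^{\boxtimes m}$. But under
the K\"unneth isomorphism
$$H^1\bigl(C^m,(E^\vee\otimes E)^{\boxtimes m}\bigr)\simeq
H^1(C,E^\vee\otimes E)^{\oplus m}$$
the class of this deformation is $(v,\ldots,v)$. Hence $v=0$.
\end{proof}

\section{Maximal line subbundles}

In this section we apply the above results to two classes of bundles for
which regularity is automatic. Let $E$ be a bundle of rank $n\ge 2$ and
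degree $d$. For an integer $e$ we set
$$\varepsilon=d-ne-(n-1)(g-1),\qquad m=g-1-\varepsilon.$$
Then $\chi(E\otimes L_0^{-1})=-m$ for $L_0\in\Pic^e(C)$. If
$0\le\varepsilon\le g-1$, we denote by $W_e(E)\subset\Pic^e(C)$ the image of
$W(E\otimes L_0^{-1})$ under the isomorphism $\xi\mapsto L_0\otimes\xi^{-1}$.
This scheme has expected dimension $\varepsilon$. When $e$ is the maximal
degree of a line subbundle of $E$, the points of $W_e(E)$ are exactly the
isomorphism classes of the maximal line subbundles.

\subsection{Very stable bundles}

Recall that $E$ is \emph{very stable} if it has no non-zero nilpotent
homomorphism $E\to E\otimes\omega_C$. A general stable bundle has this
property by a theorem of Laumon \cite{La}. The following fact is standard
(cf.\ \cite{Ox}).

\begin{lem}\label{vslem}
Let $E$ be very stable. If $\varepsilon<0$, then $E$ has no invertible
subsheaves of degree $e$. If $0\le\varepsilon\le g-2$, then $W_e(E)$ is
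non-empty, reduced and of dimension $\varepsilon$.
\end{lem}

\begin{proof}
Let $Q$ be the Quot scheme of invertible subsheaves $L\subset E$ of degree
$e$. The obstruction space $\Ext^1(L,E/L)$ is dual to
$\Hom(E/L,L\otimes\omega_C)$. A non-zero element of the latter space would
give a non-zero homomorphism
$$E\to E/L\to L\otimes\omega_C\to E\otimes\omega_C$$
with square zero. Hence $Q$ is smooth of dimension
$\chi(L^{-1}\otimes E/L)=\varepsilon$ at each of its points. This proves the
first assertion.

Let $0\le\varepsilon\le g-2$. Then $W_e(E)$ is non-empty by Corollary
\ref{stabcor}(i), and all its components have dimension at least
$\varepsilon$. The scheme $Q$ parametrizes lines in the kernel of $\partial$.
So it surjects onto $W_e(E)$ with projective spaces as fibers, and this map
is an isomorphism over the open subset where $\dim\Hom(L,E)=1$. Comparing
dimensions, we see that $W_e(E)$ has pure dimension $\varepsilon$ and that
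this open subset is dense. Being generically reduced and Cohen--Macaulay,
$W_e(E)$ is reduced.
\end{proof}

It follows that for the maximal line subbundles of a very stable bundle,
$\varepsilon$ is the remainder of $d-(n-1)(g-1)$ modulo $n$. Note that for
$\varepsilon\ge g$ every line bundle of degree $e$ maps to $E$, so no
reconstruction is possible, while $\varepsilon=g-1$ is the case of the theta
map.

\begin{cor}\label{vscor}
Let $E$ be a very stable bundle of rank $n$ and degree $d$, and let
$\varepsilon$ be the remainder of $d-(n-1)(g-1)$ modulo $n$. Assume that
either $C$ is not hyperelliptic and $\varepsilon\le g-2$, or $C$ is arbitrary
and $\varepsilon=g-2$. If a bundle $E'$ of rank $n$ and degree $d$ has the
same set of isomorphism classes of maximal line subbundles as $E$, then
$E'\simeq E$.
\end{cor}

\begin{proof}
Let $e$ be the degree of these subbundles. The schemes $W_e(E)$ and $W_e(E')$
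have the same support, so by Lemma \ref{vslem} both $E\otimes L_0^{-1}$ and
$E'\otimes L_0^{-1}$ are regular, hence stable. Since $W_e(E)$ is reduced, it
is a subscheme of $W_e(E')$. It remains to apply Theorem \ref{mainthm}.
\end{proof}

On a non-hyperelliptic curve the corollary covers all degrees if $n<g$. In
every rank it covers the case of finitely many maximal line subbundles, and
this case is covered for $g=2$ as well. Passing to dual bundles, we get the
same statements for quotient line bundles of minimal degree.

In the finite case Proposition \ref{idprop} also shows that the maximal line
subbundles are in a very special position with respect to theta functions of
order $n$. Here $C$ can be any curve.

\begin{cor}
Let $E$ be a very stable bundle of rank $n$ with $\chi(E)=1-g$. Then $W(E)$
consists of $n^g$ points, and the determinant of the evaluation map
$$\ev_\alpha:H^0(J,\LL_E\otimes\PP_{-\alpha})\to
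\bigoplus_{\xi\in W(E)}(\LL_E\otimes\PP_{-\alpha})|_\xi,
\qquad\alpha\in\hat J,$$
has divisor $n^{g-1}A_{g-1}$. In other words, it is the $n^{g-1}$-th power of
a theta function of order one.
\end{cor}

\begin{proof}
By Lemma \ref{vslem}, $W(E)$ is finite and reduced. Apply $\Phi^{-1}[-g]$ to
the exact sequence
$$0\to\II_E\otimes\LL_E\to\LL_E\to\LL_E|_{W(E)}\to 0.$$
By Proposition \ref{idprop}, the cone of the resulting morphism of vector
bundles $\ev$ is $X_E$, which is supported on $A_{g-1}$. Hence the two
bundles have the same rank $n^g$, and the cokernel of $\ev$ is
$a_*E^{(g-1)}$. This sheaf has length $n^{g-1}$ at the generic point of
$A_{g-1}$.
\end{proof}

\subsection{Bundles with the largest Segre invariant}

The Segre invariant of $E$ is $s(E)=d-ne$, where $e$ is the maximal degree of
a line subbundle. Mukai and Sakai \cite{MS} proved that for every bundle $E$
one has $s(E)\le(n-1)g$, and that the scheme of maximal line subbundles has
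dimension at most $n-1$.

\begin{cor}\label{topcor}
Assume that either $C$ is not hyperelliptic and $n\le g-1$, or $C$ is
arbitrary and $n=g-1$. Then every bundle $E$ of rank $n$ and degree $d$ with
$s(E)=(n-1)g$ is determined, among all bundles of this rank and degree, by
the subscheme $W_e(E)\subset\Pic^e(C)$ of its maximal line subbundles.
\end{cor}

\begin{proof}
In this case $\varepsilon=n-1$ and $m=g-n\ge 1$. By the theorem of Mukai and
Sakai, $\dim W_e(E)\le\varepsilon$. Thus, $E\otimes L_0^{-1}$ is regular, and
Theorem \ref{mainthm} applies.
\end{proof}

For example, on a non-hyperelliptic curve the scheme $W_e(E)$ determines
every bundle of rank two and given degree with $s(E)=g$. By Theorem
\ref{mainthm}, it also determines every such bundle with $s(E)=g-1$ that has
finitely many maximal line subbundles.

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
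{\it Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BP]{BP} A.~Beilinson, A.~Polishchuk, {\it Torelli theorem via
Fourier--Mukai transform}, in {\it Moduli of abelian varieties (Texel Island,
1999)}, Birkh\"auser, 2001.

\bibitem[BN]{BN} I.~Biswas, D.~S.~Nagaraj, {\it Reconstructing vector bundles
on curves from their direct image on symmetric powers}, Arch. Math. 99
(2012).

\bibitem[BV]{BV} S.~Brivio, A.~Verra, {\it Pl\"ucker forms and the theta
map}, Amer. J. Math. 134 (2012).

\bibitem[CCP]{CCP} I.~Choe, J.~Choy, S.~Park, {\it Maximal line subbundles of
stable bundles of rank $2$ over an algebraic curve}, Geom. Dedicata 125
(2007).

\bibitem[Ei]{Ei} D.~Eisenbud, {\it Commutative algebra with a view toward
algebraic geometry}, Springer, 1995.

\bibitem[Gh]{Gh} F.~Ghione, {\it Quelques r\'esultats de Corrado Segre sur
les surfaces r\'egl\'ees}, Math. Ann. 255 (1981).

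\bibitem[HH]{HH} G.~H.~Hitching, M.~Hoff, {\it Tangent cones to generalised
theta divisors and generic injectivity of the theta map}, Compos. Math. 153
(2017).

\bibitem[Ho]{Ho} Y.~Holla, {\it Counting maximal subbundles via
Gromov--Witten invariants}, Math. Ann. 328 (2004).

\bibitem[LN]{LN} H.~Lange, M.~S.~Narasimhan, {\it Maximal subbundles of rank
two vector bundles on curves}, Math. Ann. 266 (1983).

\bibitem[LNe]{LNe} H.~Lange, P.~E.~Newstead, {\it Maximal subbundles and
Gromov--Witten invariants}, arXiv:math/0204216.

\bibitem[La]{La} G.~Laumon, {\it Un analogue global du c\^one nilpotent},
Duke Math. J. 57 (1988).

\bibitem[Mu1]{Mu1} S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with
its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[Mu2]{Mu2} S.~Mukai, {\it Fourier functor and its application to the
moduli of bundles on an abelian variety}, Adv. Stud. Pure Math. 10 (1987).

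\bibitem[MS]{MS} S.~Mukai, F.~Sakai, {\it Maximal subbundles of vector
bundles on a curve}, Manuscripta Math. 52 (1985).

\bibitem[NS]{NS} M.~S.~Narasimhan, C.~S.~Seshadri, {\it Stable and unitary
vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965).

\bibitem[OT]{OT} Ch.~Okonek, A.~Teleman, {\it Gauge theoretical equivariant
Gromov--Witten invariants and the full Seiberg--Witten invariants of ruled
surfaces}, Comm. Math. Phys. 227 (2002).

\bibitem[Ox]{Ox} W.~M.~Oxbury, {\it Varieties of maximal line subbundles},
Math. Proc. Cambridge Philos. Soc. 129 (2000).

\bibitem[PP]{PP} G.~Pareschi, M.~Popa, {\it Generic vanishing and minimal
cohomology classes on abelian varieties}, Math. Ann. 340 (2008).

\end{thebibliography}

\end{document}
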